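# Reducing the Independence Number in Graphs without Long Induced Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $G$, let $\eta(G)$ be the least number of vertices whose deletion lowers the independence number of $G$. Hajebi, Li and Spirkl [JCTB 2024] showed that on $P_5$-free graphs, $\eta$ is bounded by a function of the clique number. In analogy with the Gyárfás–Sumner conjecture, they conjectured that the same holds on $H$-free graphs for every forest $H$, and they left the case of longer paths open. We disprove this conjecture through the following results:

- There are $P_{14}$-free $6$-colourable graphs with arbitrarily large $\eta$. Hence the conjecture fails for every forest that contains a path on $14$ vertices.
- There are $P_{36}$-free, triangle-free, $3$-colourable graphs with arbitrarily large $\eta$. Here neither the clique number nor the chromatic number can be lowered.

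## 1 Introduction

A graph modification problem asks for a small number of local changes that give a graph a prescribed property. In a *blocker problem*, the property is that some invariant has decreased. A basic question is whether a bounded number of changes is always enough. Sometimes it is. For example, two edge contractions lower the vertex cover number of any connected graph in which this number is at least two (see [7]).

We study this question for vertex deletions and the independence number $\alpha$. Deleting a set $F$ lowers $\alpha(G)$ exactly when $F$ meets every maximum independent set, that is, when no minimum vertex cover contains $F$. We call such a set a *hitting set*, and write $\eta(G)$ for the least size of one.

This parameter goes back to a question of Bollobás, Erdős and Tuza (see [2]). Alon [2] constructed $n$-vertex graphs with $\alpha>n/4$ and $\eta>\sqrt n/2$. His graphs have clique number three [4], so $\eta$ is not in general bounded in terms of the clique number $\omega$. Hajebi, Li and Spirkl [6] call a class *$\eta$-bounded* if there is a function $f$ with $\eta(G)\le f(\omega(G))$ for all its members. They proposed the following counterpart of the Gyárfás–Sumner conjecture on the chromatic number.

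> **Conjecture (Hajebi, Li and Spirkl [6]).** For every forest $H$, the class of graphs with no induced copy of $H$ is $\eta$-bounded.

They proved it for the five-vertex path $P_5$, for stars, and for stars with one edge subdivided once. Ai, Liu, Xu and Zhou [1] proved it when $H$ is a matching. The case $H=P_t$ with $t\ge6$ was left open in [6], although for the chromatic number all paths are covered by a classical argument of Gyárfás [5].

The work in [6] was prompted by a question of Alon: how large can $\eta$ be in a $3$-colourable graph? Bipartite graphs satisfy $\eta\le2$ (see [4]). Bai, Chang and Yan [3] recently gave a logarithmic upper bound for near-regular $3$-colourable graphs. The earlier result closest to ours is also due to Alon, who showed that $\eta$ is unbounded on $8$-colourable graphs [6, Theorem 1.3]. That result places no restriction on induced forests.

**Our results.** Our first result disproves the conjecture, already for paths.

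**Theorem 1.** *For every integer $h\ge1$ there is a $P_{14}$-free $6$-colourable graph $G$ with at most $5(60h^2)^h$ vertices and $\eta(G)>h$.*

Thus $H$-free graphs are not $\eta$-bounded whenever $H$ contains an induced $P_{14}$. This includes every tree of diameter at least $13$. In terms of their order $n$, the graphs of Theorem 1 satisfy $\eta=\Omega(\log n/\log\log n)$.

By allowing longer induced paths, we can make the clique number and the chromatic number as small as possible.

**Theorem 2.** *For every integer $h\ge1$ there is a $P_{36}$-free, triangle-free, $3$-colourable graph $G$ with $\eta(G)>h$.*

In particular, $\eta$ is bounded on $k$-colourable graphs if and only if $k\le2$.

Both theorems carry over to edge contractions. An independent set that avoids the endpoints of the contracted edges stays independent. So more than $h/2$ contractions are needed to lower the independence number of these graphs.

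**Our methods.** Our approach has some resemblance to the way Lima, dos Santos, Sau, Souza and Tale [7] treat the contraction blocker problem for the vertex cover number. They fix one minimum vertex cover and describe other covers by the vertices that are exchanged with it. They analyse gadgets by comparing the value of an exchange with its cost. When no excess is allowed, they use a matching to turn exchanges into closed sets of an acyclic digraph, among which are the prefixes of a topological order. No theorem of [7] is needed in our proofs.

We take many disjoint copies of a graph $G$ and add new vertices, all of which belong to the reference vertex cover. We arrange that moving new vertices out of the cover never gives a profit. We also arrange that each copy is forced entirely into the cover by some exchange that breaks even. This raises $\eta$ by at least one (Lemma 4).

The difficulty is to repeat this step with a fixed number of colours and without creating long induced paths. A private gadget for each copy would add about $\alpha$ vertices in each round, and this would make the chromatic number grow. We therefore let the copies share their gadgets. The copies are indexed by the roughly $N^2/2$ points of a triangular grid, and the new vertices form three chains of length $N$. Any one copy can be singled out by choosing a prefix of each chain, while matchings between the chains limit the other exchanges (Lemma 5). Neighbourhoods in the copies are nested along each chain, which keeps induced paths short.

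**Organization.** Section 2 contains notation and the two lemmas common to both constructions. We prove Theorem 1 in Section 3 and Theorem 2 in Section 4. Section 5 lists some open problems.

## 2 Preliminaries

We write $[q]$ for $\{1,\dots,q\}$.

### 2.1 Graph theory

Graphs are finite and simple. We denote by $P_t$ the path on $t$ vertices, and by $|P|$ the number of vertices of a path $P$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $N(J)$ for the set of vertices with a neighbour in $J$.

A *weighted graph* has a positive rational weight $w(v)$ on each vertex. In a weighted graph, a *maximum independent set* is one of largest total weight, and $\alpha$ denotes this weight. The parameter $\eta$ still counts the vertices of a hitting set, regardless of their weights. Weights can be removed by the standard blow-up.

**Observation 3.** *For every weighted graph $G$ there is an unweighted graph $G^*$ with the same clique number, chromatic number and value of $\eta$. If $G$ is $P_t$-free for some $t\ge4$, then so is $G^*$. If the weights are integers, then $G^*$ has $w(V(G))$ vertices.*

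*Proof.* Scale the weights to integers if necessary. Replace each vertex $v$ by an independent set of $w(v)$ twins, and each edge by a complete bipartite graph. This preserves the clique number and the chromatic number.

A maximum independent set of $G^*$ contains each twin class entirely or not at all. Hence the maximum independent sets of the two graphs correspond, and $\eta(G^*)=\eta(G)$. Finally, an induced path on at least four vertices contains no two twins. ∎

### 2.2 Exchanges

Let $G$ be a weighted graph and let $B$ be a disjoint union of copies of $G$. An *extension* of $G$ is obtained from $B$ by adding weighted *new* vertices, together with edges that have at least one new endpoint. An *exchange* is an independent set $J$ of new vertices. Its *cost* is

$$\operatorname{cost}(J)=\alpha(B)-\alpha(B-N(J))=\sum_{C}\bigl(\alpha(C)-\alpha(C-N(J))\bigr),$$

where $C$ ranges over the copies. The exchange is *tight* if $w(J)=\operatorname{cost}(J)$. It *erases* a copy $C$ if $V(C)\subseteq N(J)$.

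**Lemma 4.** *Let $G'$ be an extension of $G$ such that*

1. *$w(J)\le\operatorname{cost}(J)$ for every exchange $J$, and*
2. *every copy of $G$ is erased by some tight exchange.*

*Then $\alpha(G')=\alpha(B)$ and $\eta(G')\ge\eta(G)+1$.*

*Proof.* A heaviest independent set whose set of new vertices is $J$ has weight $\alpha(B)+w(J)-\operatorname{cost}(J)$. By the first condition, $\alpha(G')=\alpha(B)$, and every tight exchange extends to a maximum independent set of $G'$.

Let $F\subseteq V(G')$ with $|F|\le\eta(G)$. If every copy has a maximum independent set avoiding $F$, then the union of these sets is a maximum independent set of $G'$ avoiding $F$.

Otherwise, $F\cap V(C)$ is a hitting set of some copy $C$. As $|F|\le\eta(G)$, this forces $F\subseteq V(C)$. Take a tight exchange that erases $C$ and extend it to a maximum independent set of $G'$. This set avoids $V(C)$, and hence $F$. In both cases, $F$ is not a hitting set. ∎

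### 2.3 Triangular extensions

For an integer $N\ge2$, let

$$\Delta=\{x\in\mathbb Z^3 : x_1,x_2,x_3\ge1,\ x_1+x_2+x_3=N+1\},\qquad T=|\Delta|=\binom N2 .$$

An extension is *triangular* if its new vertices are $y_{i,a}$ for $i\in[3]$ and $a\in[N]$, and two of them, $y_{i,a}$ and $y_{j,b}$, are

- adjacent whenever $i\ne j$ and $a+b=N+1$, and
- non-adjacent whenever $i=j$ or $a+b\le N$.

We say that $y_{i,a}$ has *type* $i$ and *height* $a$. It *sees* a point $x\in\Delta$ if $x_i\le a$. For an exchange $J$, let $s_1(J)$ be the number of points seen by at least one vertex of $J$. Let $s_3(J)$ be the number of points seen by vertices of $J$ of all three types. For $x\in\Delta$, put

$$J_x=\{y_{i,a}: i\in[3],\ a\le x_i\}.$$

**Lemma 5.** *In a triangular extension, the following hold for every exchange $J$ and every $x\in\Delta$.*

*(a) If $|J|\le N$, then $s_1(J)\ge |J|\,T/N$.*

*(b) If $|J|=N+e$ with $e\ge1$, then $s_1(J)=T$ and $s_3(J)\ge2e-1$.*

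*(c) The set $J_x$ is an exchange of size $N+1$, and $x$ is the only point seen by all three of its types.*

*Proof.* Let $c_i$ be the number of vertices of type $i$ in $J$, and let $\sigma=|J|$. If $c_i\ge1$, then one of these vertices has height at least $c_i$. So every point $p$ with $p_i\le c_i$ is seen by a vertex of $J$ of type $i$. Any two types are joined by a perfect matching, so $c_i+c_j\le N$ for $i\ne j$.

(a) An unseen point $p$ satisfies $p_i>c_i$ for all $i$. There are $\binom{N-\sigma}2$ points with this property. Hence

$$s_1(J)\ge\binom N2-\binom{N-\sigma}2=\frac{\sigma(2N-\sigma-1)}2\ge\frac{\sigma(N-1)}2=\frac{\sigma T}N .$$

(b) No point satisfies $p_i>c_i$ for all $i$, so $s_1(J)=T$. Moreover, $c_i\ge\sigma-N=e$ for each $i$. So for every triple $z$ of non-negative integers with sum $e-1$, the point $(c_1-z_1,c_2-z_2,c_3-z_3)$ belongs to $\Delta$. It is seen by all three types. The number of such triples is $\binom{e+1}2$, which is at least $2e-1$ because $(e-1)(e-2)\ge0$.

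(c) We have $x_i+x_j\le N$ for $i\ne j$, so $J_x$ is independent. A point $p$ seen by all three types satisfies $p_i\le x_i$ for all $i$. The two points have the same coordinate sum, so $p=x$. ∎

### 2.4 Induced paths in iterated extensions

Consider a sequence $G_0,G_1,\dots$ in which each graph is a triangular extension of the previous one. The *cells* of $G_\ell$ are $G_\ell$ itself, the copies of $G_{\ell-1}$ used to build it, the copies used to build those, and so on down to the copies of $G_0$. Cells are induced subgraphs, and any two of them are nested or disjoint.

Let $P$ be an induced path and let $C$ be the smallest cell containing it. Suppose that $C$ is not a copy of $G_0$. No edges join the copies from which $C$ was built, so $P$ contains a new vertex of $C$. We use the following terms.

- The *top* vertices of $P$ are those that are new in $C$. The others are *low*.
- For each type that occurs among the top vertices, its *leader* is the top vertex of that type with the largest height.
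- The *pieces* of $P$ are the subpaths that remain when the leaders are deleted.

There are between one and three leaders. Each piece is adjacent to a leader. A leader has at most one neighbour in a piece, and this neighbour is an end of the piece. A piece with no top vertex lies in one of the copies from which $C$ was built.

## 3 Graphs with no induced path on 14 vertices

In this section we prove Theorem 1. Fix $h\ge1$, and put

$$N=8h,\qquad M=T+4N=\frac{N(N+7)}2 .$$

**The construction.** We define weighted graphs $G_0,\dots,G_h$. Each is partitioned into six independent sets $X_1,X_2,X_3,Y_1,Y_2,Y_3$. We write $X=X_1\cup X_2\cup X_3$ and $Y=Y_1\cup Y_2\cup Y_3$.

The graph $G_0$ is a triangle with unit weights and one vertex in each $X_i$. For $\ell\ge1$, the graph $G_\ell$ is built from $M$ copies of $G_{\ell-1}$: an *indexed* copy $C_x$ for each $x\in\Delta$, and $4N$ *spare* copies. Their vertices keep their classes.

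The new vertex $y_{i,a}$ is placed in $Y_i$. It has weight $(N+1)M^{\ell-1}$ if $a=1$, and weight $M^{\ell-1}$ otherwise. Its neighbours are

- the vertices of $Y\setminus Y_i$ in every copy,
- the vertices of $X$ in every spare copy,
- the vertices of $X_i$ in $C_x$, for every point $x$ that it sees, and
- the new vertices $y_{j,b}$ with $j\ne i$ and $a+b>N$.

This is a triangular extension, and the six classes remain independent. The new vertices of one type have total weight $2NM^{\ell-1}$. By induction, for $0\le\ell\le h$ the classes of $G_\ell$ satisfy

$$w(X_i)=M^\ell,\qquad w(Y_i)=2N\ell M^{\ell-1}=\frac{4\ell}{N+7}\,M^\ell\le\frac{M^\ell}2. \tag{1}$$

Informally, an indexed copy loses nothing as long as one of its three classes $X_i$ is still available. The spare copies make every non-empty exchange pay a large fixed price, which the exchanges $J_x$ just recover. We first verify this, and then bound the length of induced paths.

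### 3.1 The size of hitting sets

**Lemma 6.** *For $0\le\ell\le h$, we have $\alpha(G_\ell)=M^\ell$ and $\eta(G_\ell)\ge\ell+3$.*

*Proof.* This is clear for $\ell=0$. Let $\ell\ge1$ and put $A=\alpha(G_{\ell-1})=M^{\ell-1}$. We check the two conditions of Lemma 4. The empty exchange satisfies the first one, so let $J$ be a non-empty exchange.

Suppose that all vertices of $J$ have the same type $i$. Then $w(J)\le2NA$. In a spare copy, only vertices of $Y_i$ lie outside $N(J)$. By (1), we get $\operatorname{cost}(J)\ge4N\cdot A/2\ge w(J)$.

Suppose now that $J$ contains at least two types. Then it erases every spare copy. It also erases $C_x$ whenever all three of its types see $x$. Lemma 5(b) gives $s_3(J)\ge|J|-N$ when $|J|>N$, and this inequality is trivial otherwise. Therefore

$$\operatorname{cost}(J)\ge(4N+s_3(J))A\ge(3N+|J|)A\ge w(J).$$

For the second condition, let $x\in\Delta$. The exchange $J_x$ contains all three vertices of height one, so $w(J_x)=(4N+1)A$. It erases $C_x$ and all the spare copies.

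For any other point $p$, there is an $i$ with $p_i>x_i$. The class $X_i$ of $C_p$ has weight $A$ and is disjoint from $N(J_x)$, so $C_p$ contributes nothing to the cost. Hence $\operatorname{cost}(J_x)=(4N+1)A$, and $J_x$ is tight. Lemma 4 now completes the induction. ∎

### 3.2 The length of induced paths

The set $X$ induces a disjoint union of triangles in $G_h$. So an induced path inside $X$ has at most two vertices. We need two further facts about $X$.

**Observation 7.** *Let $y,y'\in Y_i$.*

*(a) If $y$ is adjacent to exactly one endpoint of an edge inside $X$, then this endpoint is in $X_i$.*

*(b) If $y$ and $y'$ have a common neighbour in $X\setminus X_i$, then one of $N(y)\cap X$ and $N(y')\cap X$ contains the other.*

*Proof.* Let $C$ and $C'$ be the cells in which $y$ and $y'$ are new. All neighbours of $y$ in $X$ lie in $C$. Those in $X\setminus X_i$ lie in spare copies of $C$, where $y$ is adjacent to all of $X$. This proves (a).

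In (b), the cells $C$ and $C'$ intersect, so we may assume that $C'\subseteq C$. If they are equal, then the neighbourhoods are nested according to height. Otherwise, $C'$ lies in the spare copy of $C$ that contains the common neighbour. Then $N(y')\cap X\subseteq N(y)$. ∎

**Lemma 8.** *Let $Q$ be a piece of an induced path $P$ of $G_h$.*

*(a) If $Q$ contains a top vertex, then $|Q|\le2$.*

*(b) If $Q$ lies in $X\cup Y_i$ and is adjacent to the leader of type $i$, then $|Q|\le4$.*

*Proof.* (a) Let $y'$ be a top vertex in $Q$ and let $y$ be the leader of its type. Every neighbour of $y'$ on $P$ is also adjacent to $y$. Two such neighbours would give a cycle. So $y'$ is an end of $P$, and its neighbour on $P$ is followed by $y$.

(b) By (a), we may assume that $Q=q_1\cdots q_m$ lies in one copy. Let $q_1$ be the neighbour of the leader of type $i$. Since $Y_i$ is independent, $q_1\in X$. If the copy is spare, then $q_1$ is the only vertex of $Q$ in $X$, so $m\le2$. If the copy is indexed, then $q_1\in X_i$, and no other vertex of $Q$ is in $X_i$.

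In the latter case, suppose that $m\ge5$. An edge of $Q$ inside $X$ would extend to a three-vertex subpath of $Q$ whose third vertex is in $Y_i$. By Observation 7(a), the middle vertex of this subpath would be in $X_i$, which is impossible. Hence $Q$ alternates between $X$ and $Y_i$.

Now $q_2,q_4\in Y_i$ have the common neighbour $q_3\in X\setminus X_i$. Of these two vertices, only $q_2$ is adjacent to $q_1$, and only $q_4$ is adjacent to $q_5$. This contradicts Observation 7(b). ∎

**Lemma 9.** *Let $Q=q_1\cdots q_m$ be an induced path of $G_h$ with $q_1\in Y\setminus Y_i$ and $q_2,\dots,q_m\in X\cup Y_i$. Then $m\le6$.*

*Proof.* Top vertices, leaders and pieces are taken here with respect to $Q$.

Suppose that $q_1$ is low. Then the only leader has type $i$. It is adjacent to $q_1$, so it is $q_2$. By Lemma 8(b), at most four vertices follow it.

Suppose that $q_1$ is top. Then it is a leader, and there is at most one other leader, of type $i$. So there are at most two pieces. If each has at most two vertices, then $m\le6$.

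Otherwise, consider a piece with at least three vertices. By Lemma 8(a), all its vertices are low. It does not lie inside $X$, so it contains a vertex of $Y_i$. Since $q_1$ is adjacent to every low vertex of $Y_i$, the only such vertex is $q_2$. The piece is therefore $q_2q_3q_4$, with $q_3,q_4\in X$.

Observation 7(a), applied to $q_2$, gives $q_3\in X_i$. If $q_5$ existed, it would be the leader of type $i$, and the same observation would give $q_4\in X_i$. As $X_i$ is independent, we conclude that $m=4$. ∎

**Lemma 10.** *The graph $G_h$ is $P_{14}$-free.*

*Proof.* Let $P$ be an induced path that is not contained in a copy of $G_0$. Pieces that contain a top vertex, and pieces inside $X$, have at most two vertices. For the remaining pieces, we use the fact that a leader of type $i$ is adjacent to every low vertex of $Y\setminus Y_i$.

*Three leaders.* A low vertex of $Y$ is adjacent to two leaders, so it forms a piece by itself. Hence $|P|\le3+4\cdot2=11$.

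*Two leaders.* A low vertex of $Y$ is adjacent to a leader, so it is next to that leader on $P$. The piece between the leaders therefore has at most four vertices, and the other pieces have at most three. Hence $|P|\le2+4+2\cdot3=12$.

*One leader, of type $i$.* In a piece with no top vertex, only the end next to the leader can belong to $Y\setminus Y_i$. If it does, then the piece has at most six vertices by Lemma 9. If it does not, then the piece has at most four by Lemma 8(b). Hence $|P|\le1+2\cdot6=13$. ∎

**Proof of Theorem 1.** The weighted graph $G_h$ is $6$-colourable. It satisfies $\eta(G_h)>h$ by Lemma 6, and it is $P_{14}$-free by Lemma 10. Its weights are integers, and by (1) their sum is at most $5M^h$. Since $M=4h(8h+7)\le60h^2$, the theorem follows from Observation 3. ∎

## 4 Triangle-free 3-colourable graphs

In this section we prove Theorem 2. Colours and types are taken modulo $3$.

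A weighted graph with a proper colouring $X_1,X_2,X_3$ is *balanced* if there is a number $\beta<\alpha$ such that

- each colour class has weight $\beta$, and
- the union of any two colour classes has independence number $\beta$.

Put $\delta=\alpha-\beta>0$. Deleting one or two colour classes of a balanced graph lowers its independence number by exactly $\delta$. This small loss will take over the role of the spare copies.

A maximum independent set $I$ satisfies $w(I\setminus X_i)\le\beta$ for each $i$. Summing over $i$ gives $2\alpha\le3\beta$, that is, $\delta\le\beta/2$.

**The construction.** Let $H$ be a balanced graph with parameters $\alpha,\beta,\delta$. Let $N$ be the least even integer with $\delta(N-1)>2\beta$. Then $\delta(N-1)\le2\beta+2\delta\le3\beta$, and so

$$\beta N<\delta T\le\tfrac32\beta N .$$

Define $u=(\delta T+\beta)/(N+1)$. The bounds above give

$$\beta<u<2\beta,\qquad \delta T-Nu=u-\beta>0. \tag{2}$$

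The graph $H'$ is built from one copy $C_x$ of $H$ for each $x\in\Delta$. The vertices of these copies keep their colours. The new vertex $y_{i,a}$ has weight $u$ and colour $i+1$. Its neighbours are

- the vertices of colour $i$ in $C_x$, for every point $x$ that it sees, and
- the two new vertices $y_{j,N+1-a}$ with $j\ne i$.

This is a triangular extension, and the colouring is proper. Since $N$ is even, the new vertices induce a disjoint union of $6$-cycles, one for each pair of heights $\{a,N+1-a\}$.

### 4.1 The size of hitting sets

**Lemma 11.** *The graph $H'$ is balanced, and $\eta(H')\ge\eta(H)+1$. If $H$ is triangle-free, then so is $H'$.*

*Proof.* Let $J$ be an exchange. The copy $C_x$ contributes $0$ to its cost if no vertex of $J$ sees $x$. It contributes $\delta$ if one or two types see $x$, and $\delta+\beta$ if all three do. Thus

$$\operatorname{cost}(J)=\delta\,s_1(J)+\beta\,s_3(J).$$

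If $|J|\le N$, then Lemma 5(a) and (2) give

$$\operatorname{cost}(J)\ge|J|\,\delta T/N\ge|J|\,u=w(J).$$

If $|J|=N+e$ with $e\ge1$, then Lemma 5(b) and (2) give

$$\operatorname{cost}(J)\ge\delta T+\beta+2\beta(e-1)\ge(N+1)u+(e-1)u=w(J).$$

By Lemma 5(b) and (c), the exchange $J_x$ has cost $\delta T+\beta=(N+1)u$. So it is tight, and it erases $C_x$. Lemma 4 now gives $\alpha(H')=T\alpha$ and $\eta(H')\ge\eta(H)+1$.

Each colour class of $H'$ has weight $\beta'=T\beta+Nu$. Consider an independent set that uses at most two colours. It has weight at most $\beta$ in each copy. Its new vertices belong to two types, which are joined by a perfect matching, so there are at most $N$ of them. Hence its weight is at most $\beta'$. By (2), $\alpha(H')-\beta'=\delta T-Nu>0$. So $H'$ is balanced.

Finally, no triangle contains a new vertex. The neighbours of a new vertex in the copies all have one colour. Two adjacent new vertices have different types, so they have no common neighbour in the copies. The new vertices themselves induce $6$-cycles. ∎

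Let $H_0$ be the $6$-cycle with unit weights, coloured $1,2,3,1,2,3$ in cyclic order. Any two colour classes induce two disjoint edges. So $H_0$ is balanced, with $\alpha=3$ and $\beta=2$. Define $H_{\ell+1}=H_\ell'$ for $\ell\ge0$.

### 4.2 The length of induced paths

**Lemma 12.** *Every graph $H_\ell$ is $P_{36}$-free.*

*Proof.* An induced path inside a copy of $H_0$ has at most five vertices, so we consider only the other induced paths $P$. The construction has the following property.

(∗) A low vertex of $P$ that is adjacent to a top vertex of type $i$ is also adjacent to the leader of type $i$.

*Paths with at most two colours.* We show that $|P|\le7$ if $P$ uses only the colours $i$ and $i+1$. Its top vertices then have type $i$ or $i-1$, and those of type $i-1$ have no low neighbour on $P$. So if there is no top vertex of type $i$, then $|P|=1$. Otherwise, let $y$ be the leader of type $i$, and let $Q$ be a component of $P-y$.

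Suppose that $Q$ has no top vertex. Then it lies in one copy, and the neighbour of $y$ is its only vertex of colour $i$. Hence $|Q|\le2$.

Suppose that $Q$ has a top vertex. By (∗), the only low vertex of $Q$ that can be adjacent to a top vertex of $Q$ is the end next to $y$. Delete this end if it is low. What remains is a path of top vertices. It has at most two vertices, because two types induce a matching. Hence $|Q|\le3$, and $|P|\le7$ follows.

*Arbitrary paths.* Let $Q$ be a piece of $P$. Suppose that $Q$ has no top vertex. Then it lies in one copy, and one of its ends is adjacent to a leader, say of type $i$. This end is the only vertex of $Q$ of colour $i$. The rest of $Q$ uses at most two colours, so $|Q|\le8$.

Suppose that $Q$ has a top vertex. By (∗), every low vertex of $Q$ that is adjacent to a top vertex of $Q$ is an end of $Q$. Deleting the low ends therefore leaves an induced path of top vertices. This path lies in a $6$-cycle, so $|Q|\le5+2=7$.

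There are at most three leaders and four pieces. Hence $|P|\le3+4\cdot8=35$. ∎

**Proof of Theorem 2.** We have $\eta(H_0)=2$. By Lemma 11, the weighted graph $H_h$ is triangle-free and $3$-colourable, and $\eta(H_h)\ge h+2$. It is $P_{36}$-free by Lemma 12. Its weights are rational, so Observation 3 gives the required graph. ∎

## 5 Conclusion

We showed that excluding an induced forest does not bound, in terms of the clique number, the number of deletions needed to lower the independence number. This remains so for paths, and for triangle-free $3$-colourable graphs.

The class of $P_t$-free graphs is $\eta$-bounded for $t\le5$ by [6], and it is not for $t\ge14$ by Theorem 1. Our results do not decide the cases $6\le t\le13$. More generally, it would be interesting to characterize the forests $H$ for which $H$-free graphs are $\eta$-bounded.

There is also a quantitative question. The graphs of Theorem 1 have $\eta=\Omega(\log n/\log\log n)$. Is $\eta$ at most polylogarithmic in $n$ on $P_t$-free graphs of bounded clique number?
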